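\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qtn}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Xa}{\mathcal{X}_{ana}}
\newcommand{\Xb}{\overline{\mathcal{X}}_{ana}}

\calclayout

\title[Dehn Fillings of Equal Volume]{An Elementary Count of Hyperbolic Dehn Fillings of Equal Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a hyperbolic 3-manifold with one cusp. A theorem of Jeon and Oh states that $O((|p|+|q|)^\varepsilon)$ Dehn fillings of $M$ share the volume of $M(p,q)$, for every $\varepsilon>0$. We give a short proof that works for every cusp shape and needs neither o-minimality nor transcendence theory. We also shorten the proof of their classification of fillings by complex volume.
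\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the hyperbolic Dehn filling theorem. All hyperbolic 3-manifolds below are complete, orientable, and of finite volume.

\begin{thm}[Thurston]
All but finitely many Dehn fillings $M(p,q)$ of a $1$-cusped hyperbolic $3$-manifold $M$ are hyperbolic. Their volumes are smaller than $\vol M$ and converge to it as $|p|+|q|\to\infty$.
\end{thm}

The number $N_M(w)$ of fillings of volume $w$ is therefore finite. A question of Gromov leads to the following one.

\begin{qtn}[\cite{G,HM}]\label{Q}
Is $N_M$ a bounded function?
\end{qtn}

Jeon \cite{J2} showed that it is when the cusp shape of $M$ is quadratic. For the other cusp shapes, Jeon and Oh \cite[Theorem 1.13]{JO} obtained the estimate below. Our purpose is to prove it by elementary means, with no assumption on the cusp shape. We do not settle Question \ref{Q}.

\begin{thm}\label{slow}
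Given a $1$-cusped hyperbolic $3$-manifold $M$ and $\varepsilon>0$, there is $c=c(M,\varepsilon)$ such that every Dehn filling $M(p,q)$ satisfies
$$N_M(\vol M(p,q))\leq c\,(|p|+|q|)^\varepsilon.$$
\end{thm}

\subsection{Earlier work and the key idea}

Fillings of equal volume are integer points on a level curve of the volume function in the plane of generalized filling coefficients $(x,y)$. The determinant method of Bombieri and Pila \cite{BP} shows that such points are few unless the level curve is algebraic. The difficulty is to deal with algebraic level curves.

In \cite{JO}, these curves are used to produce algebraic points of controlled height on an auxiliary curve. That curve is shown to be transcendental by Ax's theorem \cite{A}, the Gelfond--Schneider theorem, and Hilbert's irreducibility theorem. The two counts rely on o-minimal parametrization and on a version of the Pila--Wilkie theorem \cite{PW} for algebraic points.

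We keep two ideas from \cite{JO}: applying the determinant method to level curves, and deriving transcendence from the fact that the holonomy variety is algebraic. The new step is to differentiate \emph{across} the level curves. The logarithmic holonomies $u,v$ of the cusp can be recovered rationally from $x$, $y$, and the gradient of the volume. If the level curves formed a family of algebraic curves, then $u$ and $v$ would be rational functions on one of them, so $v$ would be an algebraic function of $u$. A few lines show that this is incompatible with an algebraic relation between $e^u$ and $e^v$. One count of integer points, which we carry out in full, then finishes the proof. None of the theorems in the previous paragraph is used.

\subsection{Complex volume}

The other two main results of \cite{JO}, Theorems 1.8 and 1.10 there, concern $\vol_{\mathbb{C}}=\vol+i\,\mathrm{CS}$. They play no role in Theorem \ref{slow}, but they too have a short proof, which we include. Put
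$$\Psi(p,q):=\vol_{\mathbb{C}}M(p,q)-\vol_{\mathbb{C}}M\in\mathbb{C}/i\pi^2\mathbb{Z}.$$
Let $\Xa$ be the analytic holonomy set of $M$ (Section \ref{hol}), $\Xb$ its complex conjugate, and $\Aut\Xa$ its stabilizer in $\mathrm{GL}_2(\mathbb{Q})$.

\begin{thm}\label{cplx}
For each $1$-cusped hyperbolic $3$-manifold $M$ there is $n_0\in\mathbb{N}$ with the following property. If $n$ is a positive multiple of $n_0$, and $|p|+|q|$ and $|p'|+|q'|$ are large in terms of $M$ and $n$, then the following are equivalent.
\begin{enumerate}
\item $\Psi(p,q)$ equals $\Psi(p',q')$ (resp.\ $\overline{\Psi(p',q')}$) modulo $\frac{i\pi^2}{n}\mathbb{Z}$.
\item Some $\sigma\in\mathrm{GL}_2(\mathbb{Q})$ maps $\Xa$ onto $\Xa$ (resp.\ $\Xb$) and sends the $(p,q)$-filling point to the $(p',q')$-filling point.
\end{enumerate}
In this case $(p,q)=(p',q')\sigma$. The group $\Aut\Xa$ is cyclic. Its order divides $6$ if the cusp shape lies in $\mathbb{Q}(\sqrt{-3})$, divides $4$ if it lies in $\mathbb{Q}(\sqrt{-1})$, and is $2$ otherwise.
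\end{thm}

Replacing $n$ by $nn_0$ shows that (1) implies (2) for every $n$. We have made the dependence on $n$ explicit, and we read the orders $6$ and $4$ in \cite{JO} as upper bounds, which is how they are applied there.

\subsection{Outline of the paper}

Section \ref{prel} recalls the results of Neumann and Zagier and parametrizes the level curves. Section \ref{trans} shows that these curves satisfy no analytic family of polynomial equations, and Section \ref{count} deduces Theorem \ref{slow}. Theorem \ref{cplx} is treated separately in Section \ref{seccplx}.

\section{Preliminaries}\label{prel}

\subsection{Holonomy variety}\label{hol}

Fix a basis for the homology of the cusp torus. Let $u,v$ be the logarithmic holonomies of the two basis elements on the deformation space of $M$, so that $u=v=0$ at the complete structure. By \cite{NZ}, $u$ is a local coordinate and $v$ is an odd holomorphic function
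$$v=c_1u+c_3u^3+\cdots,\qquad \Im c_1>0,$$
on a disc about $0$. The number $c_1$ is the \textit{cusp shape}, and the germ of the graph of $v$ at the origin is the \textit{analytic holonomy set} $\Xa$. The points $(e^u,e^v)$ lie on an algebraic curve, the \textit{holonomy variety} (see \cite{NZ,CCGLS}). Thus there is a nonzero complex polynomial $F$ with
\begin{equation}\label{Apoly}
F(e^u,e^{v(u)})=0.
\end{equation}

\subsection{Neumann--Zagier volume formula}

For large $|p|+|q|$, the equation $pu+qv=2\pi i$ has a unique solution on $\Xa$ near the origin. This is the \textit{$(p,q)$-filling point}, and it tends to the origin as $|p|+|q|\to\infty$. Neumann and Zagier \cite{NZ} proved that $\vol M(p,q)-\vol M$ is the value at this point of
\begin{equation}\label{NZ}
\Theta(u):=\frac14\Im\Big(u\overline{v}+\int_0^u(v\,du-u\,dv)\Big)=-\frac{\Im c_1}{4}|u|^2+O(|u|^4).
\end{equation}
No further hyperbolic geometry enters the proof of Theorem \ref{slow}.

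\subsection{Level curves}

Write $u=\rho e^{i\theta}$, allowing $\rho$ to have either sign. By \eqref{NZ}, $\Theta=-\rho^2h(\rho,\theta)$, where $h$ is real analytic and $h(0,\theta)=\frac14\Im c_1>0$. Put $t:=\rho\sqrt{h}$, so that
$$\Theta=-t^2.$$
By the inverse function theorem and compactness of the circle, we may use $(t,\theta)$ in place of $(\rho,\theta)$ on a cylinder $|t|<t_0$, $\theta\in\mathbb{R}/2\pi\mathbb{Z}$. The part $t>0$ parametrizes a punctured neighborhood of $u=0$. Let
$$\lambda:=\frac{\Im(u\overline{v})}{2\pi}=-\frac{\Im c_1}{2\pi}|u|^2+O(|u|^4).$$
The functions $u/t$, $v/t$, and $\lambda/t^2$ are real analytic on the cylinder, and after shrinking $t_0$ the last one has no zeros. For $t\neq0$, define real functions $x,y,\alpha,\beta$ by
\begin{equation}\label{uv}
u=-\lambda y+i\alpha,\qquad v=\lambda x+i\beta.
\end{equation}
The definition of $\lambda$ gives
\begin{equation}\label{pair}
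x\alpha+y\beta=2\pi.
\end{equation}
Hence $(x,y)$ is the unique real solution of $xu+yv=2\pi i$, and it equals $(p,q)$ at the $(p,q)$-filling point. Moreover,
$$X:=tx\quad\text{and}\quad Y:=ty$$
are real analytic on the whole cylinder, including $t=0$.

\begin{lem}\label{diff}
For small $t>0$, the forms $dx$ and $dy$ are linearly independent at each point, and
$$4t\,dt=\lambda(\alpha\,dx+\beta\,dy).$$
\end{lem}

\begin{proof}
From $xu+yv=2\pi i$ we get $u\,dx+v\,dy+(x+yv'(u))\,du=0$. Here $x+yv'(u)\neq0$, since $v'(u)$ is not real for small $u$. So a tangent vector killed by $dx$ and $dy$ is killed by $du$, and is therefore zero.

Differentiating \eqref{NZ} gives Hodgson's form of the Schl\"afli formula \cite{H},
$$d\Theta=\tfrac12(\Re v\;d\Im u-\Re u\;d\Im v)=\tfrac{\lambda}{2}(x\,d\alpha+y\,d\beta).$$
The left side is $-2t\,dt$. By \eqref{pair}, the right side is $-\frac{\lambda}{2}(\alpha\,dx+\beta\,dy)$.
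\end{proof}

\section{Transcendentality}\label{trans}

Let $\mathcal{O}$ be the ring of convergent real power series in $t$. The following proposition is the heart of the proof.

\begin{prop}\label{indep}
No nonzero polynomial $P(t;x,y)\in\mathcal{O}[x,y]$ satisfies
\begin{equation}\label{rel}
P(t;x(t,\theta),y(t,\theta))=0
\end{equation}
for all sufficiently small $t>0$ and all $\theta$.
\end{prop}

We reduce it to a statement in one variable. That statement strengthens \cite[Lemma 2.3]{J2} and is a very special case of \cite{A}, but it is easy to prove directly.

\begin{lem}\label{vtrans}
The function $v(u)$ is not algebraic over $\mathbb{C}(u)$.
\end{lem}

\begin{proof}
We work with meromorphic functions on a disc about $0$. If such a function is algebraic over a subfield closed under $d/du$, then so is its derivative. By \eqref{Apoly}, $e^v$ is algebraic over $\mathbb{C}(e^u)$, and hence so is $v'=(e^v)'/e^v$.

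Suppose that $v$ is algebraic over $\mathbb{C}(u)$. Then so is $v'$. If $v'$ were nonconstant, $e^u$ would be algebraic over $\mathbb{C}(v')$ and hence over $\mathbb{C}(u)$, which is false. Thus $v=c_1u$. Now \eqref{Apoly} is a nontrivial linear relation among the functions $e^{(j+kc_1)u}$ with $j,k\in\mathbb{Z}$. This is impossible, because $c_1\notin\mathbb{R}$ makes the exponents distinct.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Suppose such a $P$ exists, and take one of least total degree in $x,y$. The degree is positive, since a nonzero element of $\mathcal{O}$ has no small positive zeros. So one of the partial derivatives $P_x,P_y$ is a nonzero polynomial of smaller degree. By minimality, there is a point $(t_*,\theta_*)$, with $t_*>0$ as small as we like, at which $(P_x,P_y)\neq(0,0)$.

Differentiating \eqref{rel} gives $P_t\,dt+P_x\,dx+P_y\,dy=0$. By Lemma \ref{diff} and \eqref{pair},
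$$(P_x,P_y)=-\frac{\lambda P_t}{4t}(\alpha,\beta),\qquad E:=xP_x+yP_y=-\frac{\pi\lambda P_t}{2t}.$$
Hence $P_t$ and $E$ are nonzero near $(t_*,\theta_*)$, and there
\begin{equation}\label{rational}
\lambda=-\frac{2tE}{\pi P_t},\qquad \alpha=\frac{2\pi P_x}{E},\qquad \beta=\frac{2\pi P_y}{E}.
\end{equation}

Now fix $t=t_*$ and regard everything as an analytic function of $\theta$ near $\theta_*$. The polynomial $P(t_*;\cdot,\cdot)$ is nonzero, so the field generated over $\mathbb{C}$ by the functions $x$ and $y$ has transcendence degree at most $1$. By \eqref{rational} and \eqref{uv}, this field contains $u$ and $v$. Thus $R(u,v(u))=0$ along a nonconstant arc in the $u$-disc, for some nonzero complex polynomial $R$. By the identity theorem the equation holds on the whole disc, contrary to Lemma \ref{vtrans}.
\end{proof}

\section{Proof of Theorem \ref{slow}}\label{count}

Given $\varepsilon>0$, fix an integer $d\geq2$ with $\varepsilon(d+1)>2$, and put $D:=d^2$. Let $f(t,\theta)\in\mathbb{R}^D$ be the vector whose entries are the monomials $X^aY^b=t^{a+b}x^ay^b$ with $0\leq a,b<d$. Set
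$$\Delta(t;\theta_1,\dots,\theta_D):=\det\big(f(t,\theta_1),\dots,f(t,\theta_D)\big).$$
This function is real analytic on $(-t_0,t_0)\times\mathbb{R}^D$.

\subsection{A uniform bound on zeros}

The level curves, rescaled by $t$, converge to an ellipse as $t\to0$, so the entries of $f$ may become dependent in the limit. We remove this degeneration by dividing by a power of $t$. The device is familiar from the study of zeros in analytic families, which goes back to Bautin; see \cite{CY}.

\begin{lem}\label{zeros}
There is $B$ such that, for all sufficiently small $t>0$ and every nonzero linear form $L$ on $\mathbb{R}^D$, the function $L(f(t,\cdot))$ has at most $B$ zeros in $[0,2\pi]$.
\end{lem}

\begin{proof}
The vectors $f(\cdot,\theta)\in\mathcal{O}^D$ span a space of dimension $D$ over the fraction field of $\mathcal{O}$. Otherwise a nonzero linear form with coefficients in $\mathcal{O}$ would kill them all, contrary to Proposition \ref{indep}. So $\Delta(\cdot\,;\eta_1,\dots,\eta_D)$ is nonzero for some $\eta_1,\dots,\eta_D\in[0,2\pi]$. Choose these points so that its order of vanishing $m$ at $t=0$ is least. Then $\Delta/t^m$ is analytic in all of its variables, and hence the functions
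$$g_k(t,\theta):=\frac{\Delta(t;\eta_1,\dots,\eta_{k-1},\theta,\eta_{k+1},\dots,\eta_D)}{\Delta(t;\eta_1,\dots,\eta_D)}$$
are analytic near $\{0\}\times[0,2\pi]$. They satisfy $g_k(t,\eta_j)=\delta_{jk}$. For small $t>0$ the vectors $f(t,\eta_k)$ form a basis, and $f(t,\theta)=\sum_k g_k(t,\theta)f(t,\eta_k)$ by Cramer's rule. Therefore $L(f(t,\cdot))$ is a nontrivial linear combination of the $g_k(t,\cdot)$.

If the lemma fails, there are $t_n\to0$ and unit vectors $a_n\in\mathbb{R}^D$ such that $h_n:=\sum_k a_{n,k}\,g_k(t_n,\cdot)$ has more than $n$ zeros in $[0,2\pi]$. Pass to a subsequence with $a_n\to a_\infty$. Then $h_n$ converges uniformly on a complex neighborhood of $[0,2\pi]$ to $h_\infty:=\sum_k a_{\infty,k}\,g_k(0,\cdot)$. Since $h_\infty(\eta_k)=a_{\infty,k}$, the limit is not identically zero. By Hurwitz's theorem the number of zeros of $h_n$ in $[0,2\pi]$ stays bounded, a contradiction.
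\end{proof}

\subsection{Proof}

What remains is the determinant argument of \cite{BP}.

\begin{proof}[Proof of Theorem \ref{slow}]
For small $t>0$, let
$$S_t:=\{\theta\in[0,2\pi]:(x(t,\theta),y(t,\theta))\in\mathbb{Z}^2\}.$$
Let $J\subset[0,2\pi]$ be an interval of length at most $t^\varepsilon$, and let $\theta_1,\dots,\theta_D\in S_t\cap J$. The sum of $a+b$ over all the monomials is $D(d-1)$, so
$$\Delta(t;\theta_1,\dots,\theta_D)\in t^{D(d-1)}\mathbb{Z}.$$
On the other hand, the function $\Delta$ vanishes on each hyperplane $\theta_j=\theta_k$. It is therefore $\prod_{j<k}(\theta_j-\theta_k)$ times an analytic function, which is bounded in absolute value by some $C$ on $[0,t_0/2]\times[0,2\pi]^D$. Since $\varepsilon(D-1)/2>d-1$, for small $t$ we get
$$|\Delta(t;\theta_1,\dots,\theta_D)|\leq Ct^{\varepsilon D(D-1)/2}<t^{D(d-1)}.$$
So all these determinants vanish, and the vectors $f(t,\theta)$ with $\theta\in S_t\cap J$ lie in a proper subspace of $\mathbb{R}^D$. Lemma \ref{zeros} gives $|S_t\cap J|\leq B$. Covering $[0,2\pi]$ by such intervals, we find $t_1>0$ such that
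\begin{equation}\label{St}
|S_t|\leq B(2\pi t^{-\varepsilon}+1)\qquad(0<t<t_1).
\end{equation}

With a finite number $K$ of exceptions, each filling $M(p,q)$ has a filling point $(t,\theta)$ with $0<t<t_1$ and $\theta\in S_t$, and its volume is $\vol M-t^2$. Nonexceptional fillings of equal volume have the same $t$ and distinct $\theta$. Hence
$$N_M(\vol M(p,q))\leq K+|S_t|.$$
Since $u,v=O(t)$, the equation $pu+qv=2\pi i$ gives $t^{-1}=O(|p|+|q|)$. Now \eqref{St} proves the theorem for nonexceptional fillings. As $N_M$ takes finite values, enlarging $c$ covers the $K$ exceptions.
\end{proof}

\noindent\textbf{Remark.} The bound \eqref{St} counts all integer points, primitive or not. So the proof is unchanged if orbifold fillings are admitted.

\section{Proof of Theorem \ref{cplx}}\label{seccplx}

We find $\sigma$ by the discreteness argument in the hyperbolic plane from \cite[Section 3]{JO}. Writing $\Psi$ as a single integral then lets us treat both cases at once. It also removes the comparison of core geodesics and the appeal to \cite[Theorem 4.3]{J1} made there.

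\subsection{Complex volume as an integral}

The following formula was conjectured in \cite{NZ} and proved by Yoshida \cite{Y}. If $r,s$ are integers with $ps-qr=1$, then at the $(p,q)$-filling point
\begin{equation}\label{Yos}
\Psi(p,q)=-\frac i4\int_0^u(v\,du-u\,dv)+\frac{\pi}{2}(ru+sv)\mod i\pi^2\mathbb{Z}.
\end{equation}

Consider any germ $\mathcal{Z}=\{v=\varphi(u)\}$ with $\varphi$ odd and holomorphic, whose slope $\gamma:=\varphi'(0)$ is not real. Let $G=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ be a real matrix of determinant $\pm1$ with $|p|+|q|$ large, and put $A:=p+\gamma q$. Note that $|A|$ is comparable to $|p|+|q|$. For $|U|\leq2\pi$, the equation $pu+q\varphi(u)=U$ has a unique small solution
$$u=\frac UA\big(1+O(|A|^{-1})\big),$$
which is holomorphic in $U$. The value $U=2\pi i$ gives the $(p,q)$-filling point of $\mathcal{Z}$. Define
$$W(U):=ru+s\varphi(u),\qquad I(\mathcal{Z},G):=-\frac i2\int_0^{2\pi i}W\,dU.$$
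This integral has the following properties.
\begin{enumerate}
\item[(a)] It depends only on the germ $G\mathcal{Z}$, which is the graph of $W$.
\item[(b)] Adding $\tau(p,q)$ to $(r,s)$ adds $\tau U$ to $W$, and hence $i\pi^2\tau$ to $I$.
\item[(c)] If $G\in\mathrm{SL}_2(\mathbb{Z})$, then $I(\Xa,G)$ represents $\Psi(p,q)$. To see this, substitute $v\,du-u\,dv=W\,dU-U\,dW$ in \eqref{Yos} and integrate by parts.
\item[(d)] If $G$ is integral and $\det G=-1$, then $I(\Xb,G)$ represents $\overline{\Psi(p,q)}$. Indeed, conjugating the germ and negating $(r,s)$ replaces $W(U)$ by $-\overline{W(\overline{U})}$. As $W$ is odd, this conjugates $I$.
\end{enumerate}

\begin{lem}\label{compare}
Let $\mathcal{Z}_1,\mathcal{Z}_2$ be two such germs, with $\varphi_1-\varphi_2=\kappa u^k+\cdots$, $\kappa\neq0$, and $k\geq3$. Then, uniformly in $G$,
$$I(\mathcal{Z}_1,G)-I(\mathcal{Z}_2,G)=\pm\frac{i\kappa}{2(k+1)}\Big(\frac{2\pi i}{A}\Big)^{k+1}\big(1+O(|A|^{-1})\big).$$
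In particular, the difference is $O(|A|^{-4})$, and it is nonzero for large $|p|+|q|$.
\end{lem}

\begin{proof}
Let $u_j,W_j$ be the values for $\mathcal{Z}_j$ at the same $U$. Applying $G^{-1}$ to $(0,W_1-W_2)$ gives
$$\big(u_1-u_2,\ \varphi_1(u_1)-\varphi_2(u_2)\big)=\pm(W_1-W_2)(-q,p).$$
Since $\varphi_2(u_1)-\varphi_2(u_2)=(\gamma+O(|A|^{-1}))(u_1-u_2)$, it follows that
$$\varphi_1(u_1)-\varphi_2(u_1)=\pm(W_1-W_2)(A+O(1)).$$
Thus $W_1-W_2=\pm\kappa U^kA^{-k-1}(1+O(|A|^{-1}))$, and we integrate.
\end{proof}

\subsection{Proof}

Let $(\mathcal{Y},\gamma,e)$ be $(\Xa,c_1,1)$ in the first case of the theorem and $(\Xb,\overline{c_1},-1)$ in the second. Matrices act on slopes by $G\cdot z=(r+sz)/(p+qz)$.

\begin{proof}[Proof of Theorem \ref{cplx}]
We begin with the group. An element $\sigma\in\Aut\Xa$ preserves the tangent line at the origin. So it has eigenvectors $(1,c_1)$ and $(1,\overline{c_1})$, with eigenvalues $\mu\in\mathbb{Q}+\mathbb{Q}c_1$ and $\overline{\mu}$. By Lemma \ref{vtrans}, $\Xa$ is not a line, so in this eigenbasis its equation is $z_2=\kappa z_1^k+\cdots$ with $\kappa\neq0$ and $k\geq2$. Invariance gives $\overline{\mu}=\mu^k$. Hence $\det\sigma=|\mu|^2=1$ and $\mu^{k+1}=1$. Since $\mu$ determines $\sigma$, the group is finite and cyclic, and it contains $-\mathrm{Id}$. If $\mu\neq\pm1$, then $\mu$ is a quadratic root of unity and $\mathbb{Q}(c_1)=\mathbb{Q}(\mu)$. This proves the claim about the order.

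If $\sigma\in\mathrm{GL}_2(\mathbb{Q})$ maps $\Xa$ onto $\Xb$, then it also maps $\Xb$ onto $\Xa$, so $\sigma^2\in\Aut\Xa$. As $\sigma\cdot c_1=\overline{c_1}$, we get $\det\sigma=-1$. Such matrices form at most one coset of $\Aut\Xa$. In both cases, then, only finitely many $\sigma$ map $\Xa$ onto $\mathcal{Y}$, and all have determinant $e$. Let $n_0$ be a common denominator for the entries of all these matrices.

\smallskip
$(2)\Rightarrow(1)$. The coordinates of a filling point are linearly independent over $\mathbb{R}$, so $(p,q)=(p',q')\sigma$. Take an integral matrix $G'$ with first row $(p',q')$ and determinant $e$. Then $G'\sigma$ has first row $(p,q)$, determinant $1$, and entries in $\frac1n\mathbb{Z}$. As $p,q$ are coprime, it arises from a matrix $G\in\mathrm{SL}_2(\mathbb{Z})$ by the operation (b) with $\tau\in\frac1n\mathbb{Z}$. Therefore
$$I(\mathcal{Y},G')=I(\Xa,G'\sigma)=I(\Xa,G)+i\pi^2\tau,$$
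and (1) follows from (c) and (d).

\smallskip
$(1)\Rightarrow(2)$. Take $G\in\mathrm{SL}_2(\mathbb{Z})$ with first row $(p,q)$. By (b)--(d), there is $G'$ with first row $(p',q')$, determinant $e$, and entries in $\frac1n\mathbb{Z}$ such that
\begin{equation}\label{equalI}
I(\Xa,G)=I(\mathcal{Y},G').
\end{equation}
Put $\sigma:=G'^{-1}G$, $A:=p+c_1q$, and $A':=p'+\gamma q'$. For a line of slope $z$, the integral $I$ equals $i\pi^2(G\cdot z)$. Applying Lemma \ref{compare} to each germ in \eqref{equalI} and its tangent line, we obtain
$$|G\cdot c_1-G'\cdot\gamma|=O(|A|^{-4}+|A'|^{-4}).$$
The two points have imaginary parts $|A|^{-2}\Im c_1$ and $|A'|^{-2}\Im c_1$. So their hyperbolic distance in the upper half plane tends to $0$ as $|A|,|A'|\to\infty$. Applying the isometry $G^{-1}$ shows that $\sigma^{-1}\cdot\gamma\to c_1$.

The real matrices of determinant $e$ that send $\gamma$ into a small closed disc about $c_1$ form a compact set, and $\sigma^{-1}$ has entries in $\frac1n\mathbb{Z}$. For large coefficients, $\sigma$ thus lies in a finite set depending only on $M$ and $n$, and consequently $\sigma^{-1}\cdot\gamma=c_1$. So $\mathcal{Z}:=\sigma^{-1}\mathcal{Y}$ is one of finitely many germs of slope $c_1$. By (a) and \eqref{equalI}, $I(\mathcal{Z},G)=I(\Xa,G)$. For large $|p|+|q|$, Lemma \ref{compare} forces $\mathcal{Z}=\Xa$. Finally, $G=G'\sigma$ gives $(p,q)=(p',q')\sigma$, so $\sigma$ sends the $(p,q)$-filling point of $\Xa$ to the $(p',q')$-filling point of $\mathcal{Y}$.
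\end{proof}

\end{document}
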